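\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}

\begin{document}
\title{Short proofs for extremal words in morphic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extremal word of an infinite word is the lexicographically least element of its shift orbit closure with a prescribed first letter. Currie, Rampersad, Saari, and Zamboni proved that the extremal words of $g(f^{\omega}(a))$ are morphic when $f$ and $g$ satisfy a prefix condition, and primitive morphic when $f$ is primitive. We give short proofs of both theorems that use no outside results. The first comes from one application of the pigeonhole principle to the first occurrence of a long prefix of the extremal word. The second comes from a direct count of the occurrences of a prefix in a block.
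\end{abstract}
\textbf{keywords:} Lexicographic order, extremal word, morphic word, primitive morphic word, return word

\section{Introduction}

Order the letters of an infinite word, fix one of them, and take the lexicographically least word in the shift orbit closure that begins with this letter. The words obtained in this way are called \emph{extremal}. They often inherit the structure of the original word. For instance, a Sturmian word with characteristic word $\bfc$ has the extremal words $0\bfc$, $1\bfc$, $01\bfc$, and $10\bfc$, see~\cite{Pirillo}, and automatic words have automatic extremal words~\cite{ARS}.

Currie, Rampersad, Saari, and Zamboni~\cite{CRSZ} proved two main results of this kind for $g(\bfx)$, where $\bfx=f^{\omega}(a)$. If $f$ and $g$ belong to the class $\calM_{\bfx}$ recalled below, then the extremal words are morphic~\cite[Thms.~2 and~3]{CRSZ}. If $f$ is primitive, then they are primitive morphic~\cite[Thm.~5]{CRSZ}. We reprove these statements in full as Theorems~\ref{first} and~\ref{second}, and recover the consequence for binary words in Theorem~\ref{binary}. We know of no proofs other than the original ones.

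The original proof of the first result uses K\"onig's lemma to desubstitute the extremal word, pulls the order back along the morphism, and arrives at an equation $\bft=vf^{j}(\bft)$. The difficulty is that this equation says nothing when $v$ is empty and $f^{j}$ fixes the letters of~$\bft$. It is overcome in~\cite{CRSZ} with the description of fixed points by Head and Lando~\cite{HL} and two structural results of Cassaigne and Nicolas~\cite{CN} on bounded letters. Such equations have since been studied in their own right~\cite{BPR,Krawczyk}.

We keep the pulled-back orders and the equation, but we desubstitute the \emph{first occurrence} of a long prefix of the extremal word, and we record at each level the two letters at which it parts from the extremal word. In the difficult case, a repetition of these data gives either a period or an earlier occurrence. K\"onig's lemma, the description of fixed points, and the theory of bounded letters all drop out. Following a pair of differing letters under a morphism is an idea from the study of special factors~\cite{Cassaigne,Klouda,Thamsborg}. The new step is to combine it with the first occurrence.

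The original proof of the second result rests on two substantial theorems: the finiteness of the set of induced systems, due to Holton and Zamboni~\cite{HZ}, and Durand's characterization of primitive morphic words~\cite{Durand}. We keep the ordering of return words from~\cite{CRSZ} and replace both theorems by a short count. The count is a pared-down form of the arguments of Moss\'e~\cite{Mosse} and Durand, and needs no estimate of growth rates. The closing step is that of~\cite[Sect.~3]{Durand}.

\section{Preliminaries}

Alphabets are finite, and $\epsilon$ is the empty word. Let $f\colon A^{*}\to A^{*}$ be a morphism, possibly erasing. If $f(a)$ begins with the letter $a$ and the lengths $|f^{n}(a)|$ are unbounded, then the words $f^{n}(a)$ converge to a fixed point $f^{\omega}(a)$ of $f$, called \emph{pure morphic}. Its images under codings, that is, letter-to-letter morphisms, are called \emph{morphic}. We say that $f$ is \emph{primitive} if for some $k\geq1$ every word $f^{k}(c)$ with $c\in A$ contains every letter. In that case an infinite image of $f^{\omega}(a)$ under any morphism is called \emph{primitive morphic}.

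The \emph{shift orbit closure} $\calS_{\bfx}$ of $\bfx\in A^{\N}$ consists of the infinite words all of whose factors occur in $\bfx$. It is closed under taking suffixes, and a non-erasing morphism $h$ maps it into $\calS_{h(\bfx)}$. For each total order on $A$ and each letter $c$ occurring in $\bfx$, there is a lexicographically least word in $\calS_{\bfx}$ beginning with $c$. These finitely many words are the \emph{extremal words} of~$\bfx$.

Following~\cite{CRSZ}, a morphism $h\colon A^{*}\to B^{*}$ belongs to $\calM_{\bfx}$ if there are nonempty words $p_{b}$, for $b\in A$, none a prefix of another, such that $h$ maps every word of $\calS_{\bfx}$ beginning with $b$ to a word beginning with $p_{b}$. The identity belongs to $\calM_{\bfx}$. A morphism in $\calM_{\bfx}$ erases no letter $b$ of $\bfx$. Otherwise a suffix of $\bfx$ beginning with $b$ would either be $b^{\omega}$, with empty image, or have the form $b^{j}d\cdots$ with $d\neq b$, and then its image would begin with both $p_{b}$ and $p_{d}$.

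The next two lemmas are standard; compare~\cite[Ch.~7]{AS} and~\cite[Lemma~5]{CRSZ}. We include their proofs.

\begin{lemma}\label{image}
The image of a pure morphic word under a non-erasing morphism is morphic.
\end{lemma}
\begin{proof}
Consider $h(F^{\omega}(a))$ with $h$ non-erasing. Define morphisms $\alpha$ and $G$ by
\[
\alpha(c)=(c,1)\cdots(c,|h(c)|),\qquad G(c,1)=\alpha(F(c)),\qquad G(c,i)=\epsilon\quad(i>1).
\]
Then $G\alpha=\alpha F$, so $G^{n}(a,1)=\alpha(F^{n}(a))$ for $n\geq1$, and $\alpha(F^{\omega}(a))$ is pure morphic. Now code $(c,i)$ by the $i$th letter of $h(c)$.
\end{proof}

\begin{lemma}\label{equation}
Let $F\colon A^{*}\to A^{*}$ and $h\colon A^{*}\to B^{*}$ be non-erasing, and let $\bft\in A^{\N}$ satisfy $\bft=vF(\bft)$ with $v\in A^{*}$. If $v\neq\epsilon$, or if some letter of $\bft$ is not fixed by $F$, then $s\,h(\bft)$ is morphic for every $s\in B^{+}$.
\end{lemma}
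\begin{proof}
For each prefix $U$ of $\bft$, the word $vF(U)$ is a prefix of $\bft$ at least as long as $U$, say $vF(U)=Ur$. By hypothesis we can choose $U$ with $r\neq\epsilon$. Writing $\bft=U\bft'$, we get $\bft'=rF(\bft')=rF(r)F^{2}(r)\cdots$. Add a letter $\#$ with $F(\#)=\#r$ and $h(\#)=s\,h(U)$. Then $s\,h(\bft)=h(F^{\omega}(\#))$, and Lemma~\ref{image} applies.
\end{proof}

\section{First main result}

In this section $\bfx=f^{\omega}(a)$, and the morphisms $f\colon A^{*}\to A^{*}$ and $g\colon A^{*}\to B^{*}$ belong to $\calM_{\bfx}$. We discard the letters of $A$ that do not occur in $\bfx$, so that $f$ and $g$ are non-erasing. Part~(b) of the next lemma is the observation behind~\cite[Lemma~7]{CRSZ}.

\begin{lemma}\label{fork}
Let $h=f^{k}$ or $h=gf^{k}$, where $k\geq0$.
\begin{enumerate}[(a)]
\item For any distinct $b,d\in A$ there are a word $u$ and distinct letters $b',d'$ such that $h$ maps the words of $\calS_{\bfx}$ beginning with $b$ to words beginning with $ub'$, and those beginning with $d$ to words beginning with $ud'$.
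\item For any total order on the target alphabet, there is a total order on $A$ that makes $h$ strictly increasing on $\calS_{\bfx}$. In particular, $h$ is injective on $\calS_{\bfx}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the identity, $f$, and $g$, part~(a) holds with $u$ the longest common prefix of $p_{b}$ and $p_{d}$. It passes from $h$ to $hf$: apply $f$, and then apply~(a) for $h$ to the suffixes beginning with $b'$ and $d'$, which lie in $\calS_{\bfx}$.

By~(a), two words $Ub\cdots$ and $Ud\cdots$ of $\calS_{\bfx}$ have the images
\begin{equation}\label{images}
h(U)\,u\,b'\cdots\qquad\text{and}\qquad h(U)\,u\,d'\cdots,
\end{equation}
so the order of the images depends only on $b$ and $d$. To obtain~(b), pick for each letter a word of $\calS_{\bfx}$ beginning with it, and order the letters as the images of these words are ordered.
\end{proof}

We can now prove the first main result. Taking $g$ to be the identity gives the statement for $\bfx$ itself.

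\begin{theorem}\label{first}
If $\bfx=f^{\omega}(a)$ and $f,g\in\calM_{\bfx}$, then every extremal word of $g(\bfx)$ is morphic.
\end{theorem}
\begin{proof}
Put $\bfw=g(\bfx)$ and $h_{k}=gf^{k}$, so that $\bfw=h_{k}(\bfx)$ for all $k\geq0$. Let $\bfy$ be an extremal word of $\bfw$ for some fixed order on $B$. If $\bfy$ is a suffix of $\bfw$, then $\bfy=s\,g(\bfz)$ and $\bfx=q\bfz$ with $s$ and $q$ nonempty. Since $|f(q)|>|q|$, we have $\bfz=vf(\bfz)$ with $v\neq\epsilon$, and Lemma~\ref{equation} applies. So assume that $\bfy$ is not a suffix of $\bfw$.

\emph{Step 1: a first occurrence.}
Let $\calE$ consist of $\bfx$ and its extremal words, and put $K=|\calE|\,|A|^{2}$. A \emph{candidate} is a word $s\,h_{k}(\bft)$, where $0\leq k\leq K$, $c\bft\in\calE$ with $c\in A$, and $s$ is a suffix of $h_{k}(c)$. There are finitely many candidates, so $\bfy$ has a nonempty prefix $P$ that begins no candidate different from $\bfy$. Let $\bfw'$ be the suffix of $\bfw$ starting at the first occurrence of $P$. As $\bfw'\neq\bfy$, it is not a candidate.

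For $0\leq k\leq K$, this occurrence starts inside the image under $h_{k}$ of one letter $c_{k}$ of $\bfx$. Thus
\[
\bfx=q_{k}c_{k}\bfz_{k}\qquad\text{and}\qquad\bfw'=s_{k}h_{k}(\bfz_{k}),
\]
where $s_{k}$ is a nonempty suffix of $h_{k}(c_{k})$. We have $c_{k}\bfz_{k}\notin\calE$, and in particular $q_{k}\neq\epsilon$. Order $A$ so that $h_{k}$ is increasing, and let $c_{k}\bft_{k}\in\calE$ be the least word of $\calS_{\bfx}$ beginning with $c_{k}$. The word $s_{k}h_{k}(\bft_{k})$ lies in $\calS_{\bfw}$ and has the same first letter as $\bfy$, so
\[
\bfy\leq s_{k}h_{k}(\bft_{k})\leq s_{k}h_{k}(\bfz_{k})=\bfw'.
\]
The candidate $s_{k}h_{k}(\bft_{k})$ therefore begins with $P$, whence
\begin{equation}\label{tight}
\bfy=s_{k}h_{k}(\bft_{k}).
\end{equation}
Since $\bft_{k}\neq\bfz_{k}$, we may let $b_{k}$ and $d_{k}$ be their respective letters at the first position where they differ.

\emph{Step 2: a repetition.}
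By the choice of $K$, the triple $(c_{k}\bft_{k},b_{k},d_{k})$ takes the same value $(c\bft,b,d)$ at two indices $k<m$. Put $F=f^{m-k}$. Since $h_{m}=h_{k}F$, the occurrence of $c_{k}$ chosen above lies in the middle factor of $\bfx=F(q_{m})F(c)F(\bfz_{m})$. Hence, for some suffix $v$ of $F(c)$,
\[
\bfz_{k}=vF(\bfz_{m}),\qquad s_{m}=s_{k}h_{k}(v),\qquad |q_{k}|\geq|F(q_{m})|>|q_{m}|.
\]
Equation~\eqref{tight} at $k$ and at $m$ gives $h_{k}(\bft)=h_{k}(vF(\bft))$. Both arguments lie in $\calS_{\bfx}$, so $\bft=vF(\bft)$. By Lemma~\ref{equation} we are done unless $v=\epsilon$ and $F$ fixes every letter of $\bft$, which we now assume.

\emph{Step 3: a period or an earlier occurrence.}
Write $\bft=Ub\cdots$ and $\bfz_{m}=Ud\cdots$, and take $u,b',d'$ from Lemma~\ref{fork}(a) for $F$. Then
\[
\bft=F(\bft)=Uub'\cdots\qquad\text{and}\qquad\bfz_{k}=F(\bfz_{m})=Uud'\cdots,
\]
so $(b',d')=(b_{k},d_{k})=(b,d)$.

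Suppose that $u=\epsilon$. Then $\bfz_{m}$ and $\bfz_{k}$ both begin with $Ud$. By~\eqref{images} for $h_{k}$, the words $s_{k}h_{k}(\bfz_{m})$ and $s_{k}h_{k}(\bfz_{k})=\bfw'$ have the same longest common prefix with $\bfy=s_{k}h_{k}(\bft)$. Thus $s_{k}h_{k}(\bfz_{m})$ begins with $P$. But it is a suffix of $\bfw=h_{k}(q_{m}c\bfz_{m})$, and it starts before $\bfw'$ because $|q_{m}|<|q_{k}|$. This contradicts the choice of $\bfw'$.

Hence $u\neq\epsilon$. Every suffix of $\bft$ beginning with $b$ is fixed by $F$, and so begins with $ub$. It follows that $\bft=Uu^{\omega}$. Since $u^{\omega}=uF(u^{\omega})$, Lemma~\ref{equation} shows that $\bfy=s_{k}h_{k}(U)\,h_{k}(u^{\omega})$ is morphic.
\end{proof}

\begin{example}
Step~3 does arise. Let $f$ be given by $0\mapsto10$, $1\mapsto1$, $2\mapsto20$, and let $g$ be the identity. Then $\bfx=f^{\omega}(2)=2\,0\,10\,110\,1110\cdots$, and $f\in\calM_{\bfx}$ with $p_{0}=10$, $p_{1}=11$, $p_{2}=2$. For the order $1<0<2$, the word $\bfy=01^{\omega}$ is extremal. Taking $P=01^{L}$ with $L$ large, we find $c_{k}=0$, $\bft_{k}=1^{\omega}$, and $\bfz_{k}=1^{L-k}0\cdots$. The equation $\bft=F(\bft)$ carries no information, but the pair $(b,d)=(1,0)$ supplies the period $u=1^{m-k}$.
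\end{example}

\section{Extremal words of binary pure morphic words}

On two letters the condition $\calM_{\bfx}$ is almost automatic. The following is~\cite[Lemma~10]{CRSZ}, proved here by the classical argument on the common prefix of $h(01)$ and $h(10)$; see~\cite{CK}.

\begin{lemma}\label{twoletters}
A morphism $h\colon\{0,1\}^{*}\to B^{*}$ with $h(01)\neq h(10)$ belongs to $\calM_{\bfx}$ for every $\bfx\in\{0,1\}^{\N}$.
\end{lemma}
\begin{proof}
Clearly $h$ is non-erasing. Write $h(01)=pb\cdots$ and $h(10)=pd\cdots$ with distinct letters $b,d$. The word $h(0)p$ is a prefix of $h(010)$ and is longer than $p$, so it begins with $pb$. Likewise $h(1)p$ begins with $pd$. By induction, $h(U)p$ begins with $p$ for every finite word $U$, and so $h(\bfz)$ begins with $p$ for every infinite word $\bfz$. We may thus take $p_{0}=pb$ and $p_{1}=pd$.
\end{proof}

\begin{theorem}\label{binary}
Every extremal word of a binary pure morphic word is morphic.
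\end{theorem}
\begin{proof}
Let $\bfx=f^{\omega}(a)$. If $f(0)$ and $f(1)$ commute, they are powers of one word. Then $\bfx$ and its extremal words are periodic, hence morphic by Lemma~\ref{image}. Otherwise apply Lemma~\ref{twoletters} and Theorem~\ref{first}.
\end{proof}

\section{Second main result}

In this section $f$ is primitive, $\bfx=f^{\omega}(a)=x_{0}x_{1}\cdots$, and $g$ is any morphism for which $\bfw=g(\bfx)$ is infinite. We fix an extremal word $\bfy$ of $\bfw$. If $\bfw$ is periodic, then so is $\bfy$, which is then an image of the fixed point of $1\mapsto11$ and hence primitive morphic. So we assume that $\bfw$ is not periodic.

Replacing $f$ by a power, we may suppose that each $f(c)$ contains every factor of $\bfx$ of length~$3$, and hence every letter. Call the words $gf^{n}(c)$, for $c\in A$, the \emph{$n$-blocks}, and let $\ell_{n}$ be their greatest length. Then $\bfw=gf^{n}(\bfx)$ is a product of $n$-blocks, and $\ell_{n}\to\infty$. Each $(n+1)$-block contains every $n$-block, so it has length at least $\ell_{n}$. A factor of $\bfw$ of length at most $2\ell_{n}$ therefore lies within three consecutive $(n+1)$-blocks. By the choice of $f$,
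\begin{equation}\label{recur}
\text{each $(n+2)$-block contains all factors of $\bfw$ of length at most $2\ell_{n}$.}
\end{equation}

Let $P_{n}$ be the prefix of $\bfy$ of length $2\ell_{n+2}$. By~\eqref{recur}, it occurs in every $(n+4)$-block. Cut $\bfw$ just before each occurrence of $P_{n}$. The pieces $R$ between consecutive cuts are the \emph{return words} of $P_{n}$. A word $RP_{n}$ contains $P_{n}$ exactly twice, as a prefix and as a suffix, so none of these words is a prefix of another. Number the return words $1,2,\ldots$ in the lexicographic order of the words $RP_{n}$, and let $\theta_{n}$ be the morphism sending each number to its return word. Listing the numbers of the successive pieces of $\bfw$ gives an infinite word $\bfd_{n}$.

\begin{lemma}\label{finite}
The return words of $P_{n}$ have length at least $\ell_{n}$, and there are only finitely many distinct words $\bfd_{n}$.
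\end{lemma}
\begin{proof}
A return word of length $q<\ell_{n}$ would give $P_{n}$ the period $q$. But $P_{n}$ is long enough to contain an $(n+2)$-block, so by~\eqref{recur} it contains all factors of $\bfw$ of length $q+1$. Then $\bfw$ would have period $q$, contrary to assumption.

It follows that at most one piece starts in each $n$-block of $\bfw$. So at most $M=\max_{c}|f^{4}(c)|$ pieces start in each $(n+4)$-block. The pieces starting in the block $gf^{n+4}(x_{k})$ are determined by the word $x_{k}x_{k+1}$, because the next block contains $P_{n}$. Hence there are at most $|A|^{2}M$ return words, and
\[
\bfd_{n}=\varphi_{n}(x_{0}x_{1})\,\varphi_{n}(x_{1}x_{2})\,\varphi_{n}(x_{2}x_{3})\cdots,
\]
where $\varphi_{n}$ maps the factors of $\bfx$ of length $2$ to words of length at most $M$ over $\{1,\ldots,|A|^{2}M\}$. There are only finitely many such maps.
\end{proof}

\begin{lemma}\label{least}
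Cutting $\bfy$ before each occurrence of $P_{n}$ gives the factorization $\bfy=\theta_{n}(\bfe_{n})$, where $\bfe_{n}$ is the least word of $\calS_{\bfd_{n}}$.
\end{lemma}
\begin{proof}
The word $\bfy$ begins with $P_{n}$ and contains it infinitely often. Each prefix of $\bfy$ ending with $P_{n}$ occurs in $\bfw$ and is cut there in the same way. So the cuts give $\bfy=\theta_{n}(\bfe)$ for some $\bfe\in\calS_{\bfd_{n}}$.

If $\bfz\in\calS_{\bfd_{n}}$ begins with $i$, then $\theta_{n}(\bfz)$ lies in $\calS_{\bfw}$ and begins with $\theta_{n}(i)P_{n}$, since this holds for the suffixes of $\bfd_{n}$. By our numbering, $\theta_{n}$ is thus strictly increasing on $\calS_{\bfd_{n}}$. Moreover, $\theta_{n}(\bfz)$ has the same first letter as $\bfy$, so $\theta_{n}(\bfe)=\bfy\leq\theta_{n}(\bfz)$. Hence $\bfe\leq\bfz$.
\end{proof}

The second main result follows by comparing two scales.

\begin{theorem}\label{second}
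Every extremal word of a primitive morphic word is primitive morphic.
\end{theorem}
\begin{proof}
By Lemma~\ref{finite}, we can choose $n<m$ with $\bfd_{n}=\bfd_{m}$ and $\ell_{m}\geq2\ell_{n+6}$. Let $C$ be the alphabet of this common word, and put $\bfe=\bfe_{n}=\bfe_{m}$.

Since $P_{n}$ is a prefix of $P_{m}$, each word $\theta_{m}(i)P_{n}$ begins with $P_{n}$. Cutting it before the occurrences of $P_{n}$ gives $\theta_{m}(i)=\theta_{n}(\tau(i))$, which defines a morphism $\tau\colon C^{*}\to C^{*}$. Applied to each piece of $\bfy=\theta_{m}(\bfe)$, this refinement produces the cuts of $\bfy$ at $P_{n}$. So $\tau(\bfe)=\bfe$ by Lemma~\ref{least}.

Each $\theta_{m}(i)$ has length at least $\ell_{m}$, so it contains an $(n+6)$-block. Each $\theta_{n}(j)P_{n}$ lies within two consecutive $(n+4)$-blocks, so by~\eqref{recur} it is a factor of $\theta_{m}(i)$. Therefore $\tau(i)$ contains every letter $j\in C$ and has length at least~$2$. Thus $\tau$ is primitive, $\bfe=\tau^{\omega}(e_{0})$ for the first letter $e_{0}$ of $\bfe$, and $\bfy=\theta_{n}(\bfe)$ is primitive morphic.
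\end{proof}

As $\theta_{n}$ is non-erasing, Lemma~\ref{image} shows that $\bfy$ is also morphic.

\section{Conclusion}

Both main results of~\cite{CRSZ} follow from the pigeonhole principle once suitable finite data are attached to each scale. Under the condition $\calM_{\bfx}$, the data are an extremal word of $\bfx$ and a pair of letters. Under primitivity, they are the map $\varphi_{n}$. Each argument uses its hypothesis in an essential way, and neither decides the question, raised in~\cite{CRSZ}, of whether every morphic word has only morphic extremal words.

\begin{thebibliography}{99}

\bibitem{ARS}
J.-P. Allouche, N. Rampersad, and J. Shallit.
Periodicity, repetitions, and orbits of an automatic sequence.
\emph{Theoret. Comput. Sci.} 410 (2009), 2795--2803.

\bibitem{AS}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
Cambridge University Press, 2003.

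\bibitem{BPR}
M.-P. B\'eal, D. Perrin, and A. Restivo.
Decidable problems in substitution shifts.
arXiv:2112.14499.

\bibitem{Cassaigne}
J. Cassaigne.
Complexit\'e et facteurs sp\'eciaux.
\emph{Bull. Belg. Math. Soc. Simon Stevin} 4 (1997), 67--88.

\bibitem{CN}
J. Cassaigne and F. Nicolas.
Factor complexity.
In \emph{Combinatorics, Automata and Number Theory}, Cambridge University Press, 2010.

\bibitem{CK}
C. Choffrut and J. Karhum\"aki.
Combinatorics of words.
In \emph{Handbook of Formal Languages}, vol.~1, Springer, 1997.

\bibitem{CRSZ}
J.~D. Currie, N. Rampersad, K. Saari, and L.~Q. Zamboni.
Extremal words in morphic subshifts.
\emph{Discrete Math.} 322 (2014), 53--60.
Statement numbers refer to arXiv:1301.4972.

\bibitem{Durand}
F. Durand.
A characterization of substitutive sequences using return words.
\emph{Discrete Math.} 179 (1998), 89--101.

\bibitem{HL}
T. Head and B. Lando.
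Fixed and stationary $\omega$-words and $\omega$-languages.
In \emph{The Book of L}, Springer, 1986.

\bibitem{HZ}
C. Holton and L.~Q. Zamboni.
Descendants of primitive substitutions.
\emph{Theory Comput. Syst.} 32 (1999), 133--157.

\bibitem{Klouda}
K. Klouda.
Bispecial factors in circular non-pushy D0L languages.
\emph{Theoret. Comput. Sci.} 445 (2012), 63--74.

\bibitem{Krawczyk}
E. Krawczyk.
Quasi-fixed points of substitutive systems.
arXiv:2412.01974.

\bibitem{Mosse}
B. Moss\'e.
Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution.
\emph{Theoret. Comput. Sci.} 99 (1992), 327--334.

\bibitem{Pirillo}
G. Pirillo.
Inequalities characterizing standard Sturmian and episturmian words.
\emph{Theoret. Comput. Sci.} 341 (2005), 276--292.

\bibitem{Thamsborg}
J. Thamsborg.
Generating specials: the Zorro algorithm.
arXiv:math/0608350.

\end{thebibliography}
\end{document}
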